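\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,array,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Gc}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\pe}{P_{\mathrm{e}}}
\newcommand{\qmax}{q_{\max}}
\newcommand{\pbar}{\bar{p}}
\newcommand{\dbar}{\bar{d}}
\newcommand{\ens}[2]{\par\medskip\noindent\fbox{\parbox{0.96\linewidth}{\textbf{#1}#2}}\par\medskip}

\begin{document}

\title{On the Minimax Sample Complexity of\\ Approximate Ising Model Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many samples are needed to estimate the graph of a ferromagnetic Ising model with $p$ nodes, at most $k$ edges, degree at most $d$ and edge weight $\lambda$, when $\theta k$ edge errors are tolerated. For every fixed $\theta\in(0,1)$ we prove lower and upper bounds of the same form. They show that the sample complexity is exponential in $\min\{\lambda d,\lambda^2k\}$, and that it has order $\lambda^{-2}\log(p^2/k)$ when this quantity is bounded. This strengthens the necessary conditions of Scarlett and Cevher and settles the dense regimes that they left open.

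When $k$ is at least a large multiple of $d^2$, we also identify the constant in the exponent. For example, if $\lambda\le1$, $d$ is at most a small multiple of $p$, and only the degree is restricted, then the sample complexity is $\Theta(e^{4\lambda d}\lambda^{-2}\log(p/d))$ for approximate recovery and $\Theta(e^{4\lambda d}\lambda^{-2}\log p)$ for exact recovery. The best previous lower bounds had exponent $2\lambda d$, and previously stated upper bounds with that exponent turn out to be incorrect. Our lower bounds use ensembles with a fixed degree sequence, in which a sample is informative only if two spins deviate from the majority together. Our upper bounds use a variance inequality for quadratic forms that holds at all temperatures.
\end{abstract}

\section{Introduction}

The graph of a graphical model records which variables interact directly, and the task of learning it from independent samples is known as graphical model selection. For Ising models, the number of samples needed to learn every edge is large both when the interactions are weak and when they are strong. In many applications it is enough to learn most of the edges, so one would like to know how much this relaxation saves.

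Scarlett and Cevher \cite{SC16} approached this question by proving lower bounds for approximate recovery and comparing them with the known lower bounds for exact recovery. The two agreed in many regimes, but differed by polynomial factors for dense graphs. In this paper we bound the minimax sample complexity from both sides. The resulting lower bounds are stronger than the earlier ones even for exact recovery.

\subsection{Problem Statement}

For a graph $G=(V,E)$ on $V=\{1,\dots,p\}$ and a known parameter $\lambda>0$, the ferromagnetic Ising model is
\begin{equation}
 P_G(x)=\frac1{Z_G}\exp\Big(\lambda\sum_{\{i,j\}\in E}x_ix_j\Big),\qquad x\in\{-1,1\}^p, \label{eq:ising}
\end{equation}
where each edge is counted once. A decoder observes $n$ independent samples from $P_G$ and outputs an arbitrary edge set $\hat E$.

\textbf{Recovery Criterion:} For a graph class $\Gc$, let
\[
 \pe(\qmax)=\max_{G\in\Gc}\PP\big[|E\Delta\hat E|>\qmax\big].
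\]
Fix $\theta,\delta\in(0,1)$. We write $n^*(\Gc)$ for the least $n$ at which some decoder achieves $\pe(\theta k)\le\delta$, and $n_0^*(\Gc)$ for the least $n$ at which some decoder achieves $\pe(0)\le\delta$. At $\theta=1$ the empty estimate would always succeed.

\textbf{Graph Classes:} We use the classes of \cite{SC16}.
\begin{itemize}
\item $\Gc_k$ consists of the graphs with at most $k$ edges.
\item $\Gc_{k,d}$ consists of the graphs in $\Gc_k$ with maximal degree at most $d$.
\item $\Gc_{k,d,\eta,\gamma}$ consists of the graphs in $\Gc_{k,d}$ in which, for every two non-adjacent nodes, some set of at most $\eta$ other nodes meets all paths of length at most $\gamma$ between them \cite{Ana12}.
\end{itemize}
We always normalize the parameters so that $d\le\min\{k,p-1\}$ and $k\le pd/2$, since larger values do not enlarge the class. In particular, $\Gc_k$ is the class $\Gc_{k,d}$ with $d=\min\{k,p-1\}$.

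\textbf{Notation and Terminology:} Logarithms are natural. We put
\begin{equation}
 \tau=\min\{\lambda,1\},\qquad \kappa=\min\{\lambda d,\lambda^2k\},\qquad \pbar=\min\{p,2k\},\qquad R=\frac{\pbar^2}{k}=\min\Big\{\frac{p^2}k,4k\Big\}. \label{eq:notation}
\end{equation}
Here $\pbar$ bounds the number of non-isolated nodes, and $4k/d^2\le R\le2\pbar$. The letters $c,C$ denote positive constants that depend only on $(\theta,\delta)$ and may change from line to line. For $T\subseteq V$, the set of edges with exactly one endpoint in $T$ is $\partial T$. A graph on $N$ nodes is a \emph{$\phi$-expander} if $|\partial T|\ge\phi|T|$ whenever $|T|\le N/2$.

\subsection{Related Work}

Santhanam and Wainwright \cite{SW12} showed that exact recovery requires a number of samples that is exponential in $\lambda d$ under a degree bound, and exponential in $\lambda\sqrt k$ under a bound on the number of edges. Shanmugam \emph{et al.} \cite{Sha14} treated further classes, using the fact that many short paths between two nodes conceal a direct edge; see also \cite{BM09}. Efficient algorithms for bounded degree were given in \cite{Bre15,Vuf16,KM17}, among others. The guarantee for interaction screening \cite{Vuf16,Lok18} has the exponential factor $e^{6\lambda d}$. Lokhov \emph{et al.} \cite{Lok18} describe the optimal constant in the exponent as unknown, and quote the range $[1,4]$ from \cite{SW12}.

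For approximate recovery, a counting argument gives a lower bound of order $d\log p$ \cite{Das12}. The bounds of \cite{SC16} take $\lambda$ into account. They hold for $\theta<1/4$, with an extension to $\theta<1/2$ outlined, and their exponential factors are roughly $e^{\lambda\sqrt{k/8}}$ for $\Gc_k$ and $e^{\lambda d/4}$ for $\Gc_{k,d}$. Gangrade, Nazer and Saligrama \cite{GNS20} improved the latter through their work on detecting structural changes. Up to powers of $d$, they obtained roughly $e^{2\lambda d}$ when the number of tolerated errors is well below $pd$, and $e^{\lambda d}$ when it is proportional to $pd$. These are the strongest earlier lower bounds that we know of. Sufficient conditions with the factor $e^{2\lambda d}$ are stated in \cite[Thm.~3(a)]{SW12} and \cite[Thm.~2]{GNS20}. They conflict with our results, and Remark~\ref{rem:oct} gives a six-node counterexample to them.

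Several of our tools have earlier sources. The ensembles are built from random lifts \cite{AL02}, and one of them uses the concealment by short paths from \cite{BM09,Sha14,SC16}. The pairwise analysis of maximum likelihood follows \cite{SW12}. The test functions in our variance inequality are a two-node version of the screening functions of \cite{Vuf16}. Guarantees in Frobenius norm, without the sharp exponent, appear in \cite{Dag21}.

\subsection{Contributions}

Table~\ref{tbl} compares our results with the earlier ones.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|c|c|c|}
\hline
Class & Parameters & Previous lower bound & This paper (both directions)\\
\hline\hline
$\Gc_k$ & $\lambda=\omega(1/\sqrt k)$ & exponent $\Omega(\lambda\sqrt k)$ \cite{SC16} & exponent $\Theta(\min\{\lambda^2k,\lambda p\})$\\
\cline{2-4}
 & $\lambda=\Theta(1/\sqrt k)$, $k\gg p$ & $\Omega(\min\{k,p^2/\sqrt k\})$ \cite{SC16} & $\Theta(k\log(p^2/k))$\\
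\hline
$\Gc_{k,d}$ & $\lambda=\omega(1/d)$, $k\gg d^2$ & exponent $\lambda d/4$ \cite{SC16}, $\lambda d$ to $2\lambda d$ \cite{GNS20} & exponent $4\lambda d$\\
\cline{2-4}
 & $\lambda=\Theta(1/d)$, $k=\Theta(pd)$ & at best $\Omega(d\log p)$ \cite{Das12,SC16} & $\Theta(d^2\log(p/d))$\\
\hline
$\Gc_{k,d,\eta,\gamma}$ & $\eta\ge2$, $k$ large given $d,\gamma$ & exponent $\Omega(\max\{\lambda^2\eta,\lambda^{\gamma+1}d\})$ \cite{SC16} & exponent $4\lambda d$\\
\hline
\end{tabular}
\medskip
\caption{Sample complexity of approximate recovery for $\lambda\le1$ and $1\ll k\ll p^2$.}
\label{tbl}
\end{table}

The main points are the following.
\begin{enumerate}
\item All of our bounds hold for every $\theta\in(0,1)$.
\item The exponent for $\Gc_k$ is of strictly larger order than $\lambda\sqrt k$. For instance, when $\lambda$ is constant and $k\le p$, it is $\Theta(k)$ rather than $\Theta(\sqrt k)$.
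\item The constant in the exponent for bounded degree is $4$, for both approximate and exact recovery. Sparse separators do not reduce it in large graphs.
\item The polynomial gaps for dense graphs, posed as an open problem in \cite[Sec.~I-C]{SC16}, are not fundamental. In those regimes, tolerating errors can do no more than replace $\log p$ by $\log(p^2/k)$, up to constant factors.
\end{enumerate}

The constant $4$ has a simple explanation. At low temperature, a node of degree $d$ disagrees with the majority with probability about $e^{-2\lambda d}$, and observing such events reveals the degrees. If all candidate graphs have the same degrees, then the decoder must wait for two specified nodes to disagree with the majority in the same sample. This has probability about $e^{-4\lambda d}$.

\section{Main Results}\label{sec:results}

There are constants $R_0$ and $d_0$, depending only on $(\theta,\delta)$, for which the theorems below hold under the standing assumptions
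\begin{equation}
 R\ge R_0,\qquad\text{and}\qquad \lambda\le1\ \text{ or }\ d\ge d_0. \label{eq:standing}
\end{equation}
The first says that $k$ is at least a large constant and at most a small multiple of $p^2$. The second excludes only the combination of small degree and large weight. We take $R_0\ge4(d_0+1)$, so that the second assumption is automatic for $\Gc_k$.

Section~\ref{sec:aux} collects the tools, Section~\ref{sec:ens} analyzes the ensembles, and Section~\ref{sec:app} proves the theorems.

\subsection{Bounded Number of Edges Classes $\Gc_k$ and $\Gc_{k,d}$}

Our first result places no further restriction on how $p$, $k$ and $d$ are related.

\begin{thm}\label{thm:general}
\emph{(All $k$ and $d$)} Under \eqref{eq:standing},
\begin{equation}
 \frac{c}{\tau^2}\Big(\log\frac{p^2}k+e^{c\kappa}\log R\Big)\ \le\ n^*(\Gc_{k,d})\ \le\ \frac{C}{\tau^2}\Big(\log\frac{p^2}k+e^{8\kappa}\log R\Big). \label{eq:general}
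\end{equation}
In particular, \eqref{eq:general} holds for $n^*(\Gc_k)$ and every $\lambda>0$, with $\kappa=\min\{\lambda^2k,\lambda k,\lambda(p-1)\}$.
\end{thm}

If $\kappa=O(1)$, both sides have order $\lambda^{-2}\log(p^2/k)$. This covers $\lambda=O(1/\sqrt k)$ for $\Gc_k$ and $\lambda=O(1/d)$ for $\Gc_{k,d}$. For larger $\lambda$, the exponent for $\Gc_k$ exceeds the one in \cite[Thms.~1--2]{SC16} by a factor of order $\min\{\lambda\sqrt k,\sqrt k,p/\sqrt k\}$, which diverges whenever $\lambda\sqrt k\to\infty$ and $1\ll k\ll p^2$.

\subsection{Bounded Degree Class $\Gc_{k,d}$ with $k\gg d^2$}

In the range of \cite[Thms.~3--4]{SC16}, we can replace the two exponents in \eqref{eq:general} by the correct one.

\begin{thm}\label{thm:degree}
\emph{(Approximate recovery with $k\ge R_0d^2$)} Under \eqref{eq:standing}, if $k\ge R_0d^2$, then
\begin{equation}
 c\Big(\frac1{\tau^2}\log\frac{p^2}k+\frac{e^{4\lambda(d-1)}}{\lambda\tau}\log\frac k{d^2}\Big)\ \le\ n^*(\Gc_{k,d})\ \le\ C\Big(\frac1{\tau^2}\log\frac{p^2}k+\frac{e^{4\lambda d}}{\lambda^2}\log R\Big). \label{eq:degree}
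\end{equation}
\end{thm}

\begin{thm}\label{thm:exact}
\emph{(Exact recovery with $k\ge R_0d^2$)} Under the same assumptions,
\begin{equation}
 c\Big(\frac{\log p}{\tau^2}+\frac{e^{4\lambda(d-1)}}{\lambda\tau}\log k\Big)\ \le\ n_0^*(\Gc_{k,d})\ \le\ C\Big(\frac{\log p}{\tau^2}+\frac{e^{4\lambda d}}{\lambda^2}\log k\Big). \label{eq:exact}
\end{equation}
\end{thm}

Suppose that $\lambda\le1$. Then the two sides of \eqref{eq:exact} agree up to a constant factor. The same is true of \eqref{eq:degree} if $k\ge d^{2+a}$ or $k\ge apd$ for a fixed $a>0$, and in the remaining cases the gap is $O(\log d)$. Taking $k=\lfloor pd/2\rfloor$, so that only the degree is restricted, we obtain for $d\le cp$ that
\[
 n^*=\Theta\Big(\frac{e^{4\lambda d}}{\lambda^2}\log\frac pd\Big),\qquad
 n_0^*=\Theta\Big(\frac{e^{4\lambda d}}{\lambda^2}\log p\Big).
\]
The lower bounds also apply to any family with general edge weights that contains these models. Thus the constant discussed in \cite{Lok18} is at least $4$.

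\begin{rem}\label{rem:oct}
The following example shows directly that no sufficient condition can have the factor $e^{2\lambda d}$. Let $G$ and $G'$ be obtained from the complete graph on six nodes by deleting two different perfect matchings. Both are $4$-regular. The probability of a configuration is proportional to $e^{-2\lambda|\partial T|}$, where $T$ is a smallest sign class. In both graphs, $|\partial T|$ equals $0$ if $|T|=0$, equals $4$ if $|T|=1$, and is at least $6$ if $|T|\in\{2,3\}$. Hence the total variation distance between $P_G$ and $P_{G'}$ is $O(e^{-12\lambda})$ as $\lambda\to\infty$, and telling them apart takes $\Omega(e^{12\lambda})=\Omega(e^{4\lambda(d-1)})$ samples. Adding isolated nodes changes nothing. The conditions in \cite[Thm.~3(a)]{SW12} and \cite[Thm.~2]{GNS20}, as stated in the arXiv versions, would make $O(e^{8\lambda})$ samples sufficient. We use neither result.
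\end{rem}

\subsection{Sparse Separator Class $\Gc_{k,d,\eta,\gamma}$}

\begin{thm}\label{thm:sep}
\emph{(Class $\Gc_{k,d,\eta,\gamma}$ with $k$ large)} There is a threshold $k_0=k_0(d,\gamma,\theta,\delta)$ such that, under \eqref{eq:standing}, both bounds in \eqref{eq:degree} hold for $n^*(\Gc_{k,d,\eta,\gamma})$ whenever $\eta\ge2$ and $k\ge k_0$. The constants $c,C$ still depend only on $(\theta,\delta)$.
\end{thm}

In \cite[Thm.~5]{SC16}, both the exponent and the tolerated fraction of errors depend on $\eta$ and $\gamma$. Theorem~\ref{thm:sep} removes this dependence, at the price of requiring $k$ to be large in terms of $d$ and $\gamma$.

\section{Auxiliary Results}\label{sec:aux}

From now on, $\epsilon=(1-\theta)/4$. We write $D(\cdot\|\cdot)$ for the Kullback--Leibler divergence, and $I(G;X)$ for the mutual information between a random graph $G$ and one sample $X\sim P_G$.

\subsection{Fano's Inequality for Approximate Recovery}

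The next lemma specializes the distance-based form of Fano's inequality \cite{DW13,SC16} to random graphs in which no set of edges is too likely.

\begin{lem}\label{lem:fano}
There is an integer $L_0=L_0(\theta,\delta)\ge1/\epsilon$ with the following property. Let $G$ have edge set $E_0\cup E_1$, where $E_0$ is fixed and $E_1$ is a random set of exactly $m$ pairs outside $E_0$. Suppose that
\begin{enumerate}
\item[(a)] $\PP[G\in\Gc]\ge1/2$;
\item[(b)] $(1-2\epsilon)k\le m\le k$;
\item[(c)] for some $L\ge L_0$, every set $F$ of pairs satisfies $\PP[F\subseteq E_1]\le(e/L)^{|F|}$.
\end{enumerate}
Then $n^*(\Gc)\ge ck\log L/I(G;X)$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:fano}.
\end{proof}

\subsection{Properties of Ferromagnetic Ising Models}

For a symmetric non-negative matrix $J$ with zero diagonal, let $P_J(x)\propto\exp(\sum_{i<j}J_{ij}x_ix_j)$. We use the following standard facts.
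\begin{itemize}
\item \emph{Griffiths' inequality} \cite{Gri67}: $\EE_J[X_iX_j]$ is non-decreasing in every entry of $J$. In particular, it is at least $\tanh J_{ij}$.
\item \emph{Random-cluster representation} \cite[Secs.~1.4 and 3.4]{Gri06}: a sample from $P_G$ can be coupled with a random set of open edges so that the endpoints of every open edge have equal spins, and the open set stochastically dominates independent bond percolation on $G$ with parameter $\tanh\lambda$.
\item \emph{Divergence from the uniform distribution $U$:} isolated nodes are uniform and independent of the rest, so $D(P_G\|U)\le2|E|\log2$. For a graph with one edge, direct computation gives $D(P_G\|U)\le\min\{\lambda\tanh\lambda,\log2\}\le\tau^2$.
\end{itemize}

Let $M=M(X)$ be the \emph{minority set}, that is, the smaller of the two sign classes, with ties resolved in favor of the sign $-1$. The next lemma bounds the probability that one or two given nodes lie in $M$. It needs only that $\tau\phi$ exceed an absolute constant.

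\begin{lem}\label{lem:minority}
Consider the model \eqref{eq:ising} on a $\phi$-expander with $\tau\phi\ge64$. For every set $S$ of one or two nodes,
\begin{equation}
 \PP[S\subseteq M]\le\exp\big(-2\lambda|\partial S|\,(1-2e^{-\lambda\phi/8})\big). \label{eq:minority}
\end{equation}
\end{lem}
\begin{proof}
See Appendix~\ref{app:minority}.
\end{proof}

All of our upper bounds come from the following inequality.

\begin{lem}\label{lem:var}
Suppose that $0\le J_{ij}\le\lambda$ for all $i,j$, that $J$ has operator norm at most $\sigma$, and that $\sum_jJ_{ij}\EE_J[X_iX_j]\le\omega$ for every $i$. Then, for all real coefficients $B_{ij}$,
\begin{equation}
 \Var_J\Big[\sum_{i<j}B_{ij}X_iX_j\Big]\ge\frac{\sum_{i<j}B_{ij}^2}{e^{4\omega}+3(1+\sigma)^2e^{3\omega+4\lambda}}. \label{eq:var}
\end{equation}
\end{lem}
\begin{proof}
See Appendix~\ref{app:var}.
\end{proof}

\subsection{Expander Graphs}

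The \emph{spectral gap} of a graph is the second smallest eigenvalue of its Laplacian. A graph on $N$ nodes with gap $\mu$ satisfies $|\partial T|\ge\mu|T|(N-|T|)/N$, and so is a $(\mu/2)$-expander. In particular, the complete bipartite graph $K_{h,s}$ is a $\frac12\min\{h,s\}$-expander.

Friedman's theorem \cite{Fri08,Bor20} states that, for fixed $r\ge3$ and $a>0$, a uniformly random simple $r$-regular graph on an even number $N$ of nodes has gap at least $r-2\sqrt{r-1}-a$ with probability tending to one as $N\to\infty$. Apply it with $r=3$, and use any connected cubic graph for the finitely many small $N$. This gives an absolute constant $\mu_0\in(0,1]$ such that, for every even $N\ge4$, some cubic graph on $N$ nodes has gap at least $\mu_0$.

\section{Graph Ensembles and their Sample Complexities}\label{sec:ens}

The constants $d_0$ and $R_0$ are taken large enough, in terms of $\epsilon$ and $L_0$, for the inequalities in this section to hold. Nodes not used in a construction are isolated.

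\subsection{A General Construction: Random Lifts}

\ens{Lift ensemble:}{
\begin{itemize}
\item Fix disjoint sets of $L$ nodes each, called \emph{fibers}, and a collection of pairs of fibers, called \emph{links}.
\item Fix a graph, called the \emph{frame}, having no edge between two linked fibers.
\item For each link, independently add a uniformly random perfect matching between its two fibers.
\end{itemize}}

All graphs in such an ensemble have the same degrees. The number $m$ of random edges is $L$ times the number of links. Any $j\le L$ given pairs lie in a random matching with probability at most $(L-j)!/L!\le(L!)^{-j/L}\le(e/L)^j$. Hence condition (c) of Lemma~\ref{lem:fano} holds if $L\ge L_0$.

Let $\beta$ be such that
\begin{equation}
 \PP_G[X_a\ne X_{a'},\ X_b\ne X_{b'}]\le\beta \label{eq:beta}
\end{equation}
for every graph $G$ in the ensemble, all $a,a'$ in one fiber, and all $b,b'$ in a fiber linked to it. A \emph{switch} replaces two edges $\{a,b\},\{a',b'\}$ of one matching by $\{a,b'\},\{a',b\}$.

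\begin{lem}\label{lem:lift}
If $\tilde G$ is obtained from a graph $G$ of the ensemble by a switch, then $D(P_{\tilde G}\|P_G)\le64\lambda\tau\beta$. Moreover, $I(G;X)\le16m\lambda\tau\beta$.
\end{lem}
\begin{proof}
Let $f(x)=(x_a-x_{a'})(x_b-x_{b'})\in\{0,\pm4\}$. Then $P_{\tilde G}\propto P_Ge^{-\lambda f}$, so the ratio $P_{\tilde G}/P_G$ lies in $[e^{-8\lambda},e^{8\lambda}]$. Together with \eqref{eq:beta}, this gives
\begin{align}
 \EE_G[f]-\EE_{\tilde G}[f]
 &=4\big(\PP_G[f=4]-\PP_{\tilde G}[f=4]\big)+4\big(\PP_{\tilde G}[f=-4]-\PP_G[f=-4]\big)\nonumber\\
 &\le8\beta(1-e^{-8\lambda})\le64\tau\beta. \label{eq:switch}
\end{align}
The left side multiplied by $\lambda$ equals $D(P_G\|P_{\tilde G})+D(P_{\tilde G}\|P_G)$, which proves the first claim.

Let $G'$ be an independent copy of $G$, with edge set $E'$. By convexity, $I(G;X)\le\EE[D(P_G\|P_{G'})]$. The logarithms of the partition functions cancel in this expectation, so with $X\sim P_G$,
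\[
 I(G;X)\le\lambda\,\EE\Big[\sum_{\{i,j\}\in E}X_iX_j-\sum_{\{i,j\}\in E'}X_iX_j\Big].
\]
The frame cancels too. Consider a link, and let $\pi$ be its matching in $G$. After averaging over $G'$, its contribution is
\[
 \lambda\,\EE\Big[\sum_aX_aX_{\pi(a)}-\frac1L\sum_{a,a'}X_aX_{\pi(a')}\Big]
 =\frac\lambda{2L}\sum_{a\ne a'}\EE\big[(X_a-X_{a'})(X_{\pi(a)}-X_{\pi(a')})\big].
\]
Fix $a\ne a'$, and define $f$ and $\tilde G$ using $b=\pi(a)$ and $b'=\pi(a')$. The map $G\mapsto\tilde G$ preserves the law of $G$ and changes the sign of $f$. Hence the summand is the average over $G$ of $\frac12(\EE_G[f]-\EE_{\tilde G}[f])$, which is at most $32\tau\beta$ by \eqref{eq:switch}. Each link therefore contributes at most $16L\lambda\tau\beta$.
\end{proof}

Suppose that a lift ensemble satisfies (a) and (b) of Lemma~\ref{lem:fano} for a class $\Gc\subseteq\Gc_k$, and that $L\ge L_0$. Then
\begin{equation}
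 n^*(\Gc)\ge c\max\Big\{\frac1{\tau^2},\frac1{\lambda\tau\beta}\Big\}\log L. \label{eq:lift}
\end{equation}
The second term follows from Lemmas~\ref{lem:fano} and~\ref{lem:lift}. For the first, take $\beta=1$ if $\lambda\le1$, and use $I(G;X)\le\EE[D(P_G\|U)]\le2k\log2$ if $\lambda>1$.

\subsection{Ensemble 1: Edges with Many Possible Positions}

This ensemble supplies the term without an exponential factor. Its first variant is close to the isolated edges ensemble of \cite{SC16}.

\ens{Ensemble 1 [No frame]:}{
\begin{itemize}
\item If $k\le\sqrt p$, let $L=\lfloor p/k\rfloor-1$ and form $k$ disjoint groups of $L+1$ nodes. In each group, independently join a fixed node to a uniformly random other node.
\item If $k>\sqrt p$, let $L=\lfloor R^{1/4}\rfloor$ and $g=\lfloor p/(2L)\rfloor$. Take $g+g$ fibers, linked according to a $\min\{d,g\}$-regular bipartite graph. If there are more than $\lfloor k/L\rfloor$ links, keep only that many.
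\end{itemize}}

All of these graphs lie in $\Gc_{k,d}$, and we have the following.
\begin{itemize}
\item In the first variant, $m=k$, condition (c) holds, $L\ge\sqrt p-2$, and $I(G;X)\le\EE[D(P_G\|U)]\le k\tau^2$.
\item In the second variant, $Lgd\ge(1-2L/p)pd/2\ge(1-\epsilon)k$, $Lg^2\ge p^2/(16L)\ge k$, and $L\le\epsilon k$. Hence (b) holds. Also $p^2/k\le R^3$, since either $R=p^2/k$, or $R=4k$ and $p<k^2$.
\end{itemize}
Lemma~\ref{lem:fano} in the first case, and \eqref{eq:lift} in the second, give
\begin{equation}
 n^*(\Gc_{k,d})\ge\frac c{\tau^2}\log\frac{p^2}k. \label{eq:ens1}
\end{equation}

\subsection{Ensemble 2: Regular Expanders}

Assume that $k\ge L_0d^2$ and $\tau d\ge d_0$. We spend a small fraction of the edges on a frame that makes every graph in the ensemble an expander.

\ens{Ensemble 2 [Regular expanders]:}{
\begin{itemize}
\item Let $s=\lfloor\epsilon d/3\rfloor$, let $g$ be the largest multiple of $2s$ not exceeding $d$, and let $L=\lfloor k/(gd)\rfloor$.
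\item Form two sides $V_1,V_2$ of $g$ fibers each. Link the fibers across the sides according to a $(d-3s)$-regular bipartite graph, which exists because $g>d-2s$.
\item Take a cubic graph on $gL/s$ nodes with gap at least $\mu_0$. Replace each node by $s$ nodes and each edge by $K_{s,s}$. The frame consists of one copy of the result on each side.
\end{itemize}}

The ensemble has the following properties.
\begin{itemize}
\item Every graph is $d$-regular on $2gL\le2k/d\le p$ nodes and has $gLd\le k$ edges.
\item We have $L\ge\lfloor k/d^2\rfloor\ge L_0$ and $m=gL(d-3s)\ge(1-\epsilon)(k-d^2)\ge(1-2\epsilon)k$.
\item By Lemma~\ref{lem:regular} below, \eqref{eq:beta} holds with $\beta=Ce^{-4\lambda(d-1)}$.
\end{itemize}
Thus \eqref{eq:lift} yields
\begin{equation}
 n^*(\Gc_{k,d})\ge c\,\frac{e^{4\lambda(d-1)}}{\lambda\tau}\log\frac k{d^2}. \label{eq:ens2}
\end{equation}

\begin{lem}\label{lem:regular}
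Ensemble 2 satisfies \eqref{eq:beta} with $\beta=Ce^{-4\lambda(d-1)}$.
\end{lem}
\begin{proof}
Each Laplacian eigenvalue of the frame on one side is either $3s$ or $s$ times an eigenvalue of the cubic graph, the latter with the same multiplicities. Hence this frame is a $(\mu_0s/2)$-expander.

Let $T\subseteq V_1\cup V_2$ with $|T|\le gL$, and write $T_i=T\cap V_i$. By symmetry assume $|T_1|\ge|T_2|$, so that $|T_2|\le|V_2|/2$. The random edges form a $(d-3s)$-regular bipartite graph, so at least $(d-3s)(|T_1|-|T_2|)$ of them join $T_1$ to $V_2\setminus T_2$. Therefore
\[
 |\partial T|\ge\frac{\mu_0s}2|T_2|+(d-3s)(|T_1|-|T_2|)\ge\frac{\mu_0s}2|T_1|\ge\frac{\mu_0s}4|T|.
\]
So every graph of the ensemble, restricted to $V_1\cup V_2$, is a $\phi$-expander with $\phi=\mu_0\epsilon d/24$. We have $\tau\phi\ge64$ because $\tau d\ge d_0$.

A set $S$ of two nodes has $|\partial S|\ge2d-2$. By Lemma~\ref{lem:minority},
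\[
 \PP_G[S\subseteq M]\le\exp\big(-4\lambda(d-1)+8\lambda d\,e^{-\lambda\phi/8}\big)\le Ce^{-4\lambda(d-1)},
\]
where we used $\lambda d\,e^{-\lambda\phi/8}\le8d/\phi\le C$. On the event in \eqref{eq:beta}, the set $M$ contains one of $a,a'$ and one of $b,b'$. A union bound over these four choices completes the proof.
\end{proof}

\subsection{Ensemble 3: Hubs and Leaves}

When $d$ is large compared with $\sqrt k$, we concentrate one endpoint of every edge on a small set of hubs. The frame makes the hubs agree with high probability, so it is hard to tell which hubs a leaf is attached to.

Let $\dbar=\min\{d,\lambda k\}$, so that $\kappa=\lambda\dbar$. Assume that $\tau\dbar\ge d_0$ and $k/d^2\le R^{1/4}$. Then $\lambda^2k\ge\kappa\ge1$, and hence $\lambda k\ge\sqrt k$. It follows that
\begin{equation}
 \sqrt k\,R^{-1/8}\le\dbar\le\min\{\pbar,\ \tau k,\ \sqrt{\kappa k}\}. \label{eq:dbar}
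\end{equation}
Let $u=\lceil1/\epsilon\rceil$ and $A=\max\{256,4L_0,(u+1)/\epsilon\}$, and take $d_0\ge256A^2$. Define
\[
 h^*=\min\Big\{\dbar,\frac{Ak}{\dbar}\Big\},\qquad
 L=\Big\lfloor\frac{h^*\pbar}{4k}\Big\rfloor,\qquad
 h=L\Big\lfloor\frac{h^*}L\Big\rfloor,\qquad
 s=\Big\lfloor\frac{\dbar}{A^2}\Big\rfloor.
\]
By \eqref{eq:dbar} and $\pbar=\sqrt{kR}$,
\begin{equation}
 \frac{h^*\pbar}k=\min\Big\{\frac{\dbar\pbar}k,\frac{A\pbar}{\dbar}\Big\}\ge\min\Big\{R^{3/8},\ A\max\big\{1,\sqrt{R/\kappa}\big\}\Big\}. \label{eq:Lbound}
\end{equation}
Thus $L\ge L_0$. Also $L\le h^*/2$, so $h^*/2\le h\le h^*$, and $s\ge\dbar/(2A^2)$.

\ens{Ensemble 3 [Hubs and leaves]:}{
\begin{itemize}
\item A block has $h$ hubs, divided into $h/L$ fibers, together with $s$ anchor nodes and $us$ fibers of leaves.
\item The frame joins every hub of the block to every anchor of the block. Every hub fiber of the block is linked to every leaf fiber of the block.
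\item Take $\alpha=\lfloor k/((u+1)hs)\rfloor$ disjoint blocks.
\end{itemize}}

The ensemble has the following properties.
\begin{itemize}
\item Hubs, anchors and leaves have degrees $(u+1)s$, $h$ and $h/L$, respectively. All three are at most $\dbar\le d$.
\item A block has $(u+1)hs\le(u+1)k/A\le\epsilon k$ edges, of which $uhs$ are random. So there are at most $k$ edges in total, and $m\ge\frac u{u+1}(1-\epsilon)k\ge(1-2\epsilon)k$.
\item The number of nodes used is
\[
 \alpha(h+s+usL)\le\frac ks+\frac{kL}h\le2A^2R^{-3/8}\pbar+\frac\pbar2\le p.
\]
\item We have $\log L\ge c(\log R)/\kappa$. If $\kappa\le R^{1/4}$, this follows from \eqref{eq:Lbound} and $\kappa\ge1$. Otherwise it follows from $\log R\le4\kappa$.
\item By Lemma~\ref{lem:hub} below, \eqref{eq:beta} holds with $\beta=2e^{-\kappa/(2A^2)}$.
\end{itemize}
Since $\lambda/\tau=\max\{1,\lambda\}\le\kappa$, we obtain from \eqref{eq:lift} that
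\begin{equation}
 n^*(\Gc_{k,d})\ge c\,\frac{e^{\kappa/(2A^2)}}{\kappa^2\tau^2}\log R\ge\frac c{\tau^2}\,e^{\kappa/(4A^2)}\log R. \label{eq:ens3}
\end{equation}

\begin{lem}\label{lem:hub}
For every graph $G$ in Ensemble 3 and any two hubs $a,a'$ of one block, $\PP_G[X_a\ne X_{a'}]\le2e^{-\kappa/(2A^2)}$.
\end{lem}
\begin{proof}
By Griffiths' inequality, it suffices to prove this for the frame $K_{h,s}$ of the block alone. Using \eqref{eq:dbar}, we have $\tau h\ge\frac12\min\{d_0,A\}\ge128$ and $\tau s\ge d_0/(2A^2)\ge128$. So Lemma~\ref{lem:minority} applies with $\phi=\frac12\min\{h,s\}$, and shows that a given hub lies in $M$ with probability at most $e^{-\lambda s}\le e^{-\kappa/(2A^2)}$. If $X_a\ne X_{a'}$, then $a$ or $a'$ lies in $M$.
\end{proof}

\section{Applications to Graph Families}\label{sec:app}

\subsection{Proofs of the Upper Bounds: Maximum Likelihood}

We show that, with $K=C\min\{e^{4\lambda d},e^{8\kappa}\}$,
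\begin{equation}
 n^*(\Gc_{k,d})\le C\Big(\frac1{\tau^2}\log\frac{p^2}k+\frac K{\lambda^2}\log R\Big),\qquad
 n_0^*(\Gc_{k,d})\le C\Big(\frac{\log p}{\tau^2}+\frac K{\lambda^2}\log k\Big). \label{eq:upper}
\end{equation}
Since $\Gc_{k,d,\eta,\gamma}\subseteq\Gc_{k,d}$, this gives the upper bounds in all four theorems.

\emph{Two graphs.} Let $G,G'\in\Gc_{k,d}$ have adjacency matrices $A_G,A_{G'}$ and differ in $q$ edges. For $t\in[0,1]$, let $J=\lambda((1-t)A_G+tA_{G'})$, and let $\psi(t)$ be the logarithm of the partition function of $P_J$. We check that the denominator in \eqref{eq:var} can be taken to be at most $K$.

The row sums of $J$ are at most $\lambda d$, so we may take $\omega=\sigma=\lambda d$. The denominator is then
\[
 e^{4\lambda d}\big(1+3(1+\lambda d)^2e^{4\lambda-\lambda d}\big)\le Ce^{4\lambda d},
\]
because $\lambda\le1$ or $d\ge d_0\ge8$. This suffices if $\kappa=\lambda d$. Otherwise $\kappa=\lambda^2k$ and $\lambda\le d/k\le1$. Conditioning on all spins except $X_j$ gives, for $i\ne j$,
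\[
 \EE_J[X_iX_j]=\EE_J\Big[X_i\tanh\Big(\sum_vJ_{jv}X_v\Big)\Big]\le\sum_vJ_{jv}.
\]
Hence $\sum_jJ_{ij}\EE_J[X_iX_j]\le\lambda\sum_{j,v}J_{jv}\le2\lambda^2k$. The Frobenius norm of $J$ is at most $\lambda\sqrt{2k}$. So we may also take $\omega=2\kappa$ and $\sigma=\sqrt{2\kappa}$, which makes the denominator at most $Ce^{8\kappa}$.

Now $\psi''(t)$ is the variance in \eqref{eq:var} with $B=\lambda(A_{G'}-A_G)$, so $\psi''\ge\lambda^2q/K$ on $[0,1]$. Apply Markov's inequality to the square root of the likelihood ratio. The probability under $G$ that $n$ samples are at least as likely under $G'$ is at most
\begin{equation}
 \Big(\sum_x\sqrt{P_G(x)P_{G'}(x)}\Big)^n
 =\exp\Big(-n\Big[\frac{\psi(0)+\psi(1)}2-\psi\big(\tfrac12\big)\Big]\Big)
 \le\exp\Big(-\frac{n\lambda^2q}{8K}\Big). \label{eq:pair}
\end{equation}

\emph{The decoder.} If $p\le2k$, let $\hat V=V^*=V$. If $p>2k$, let $V^*$ be the set of non-isolated nodes of $G$, and let $\hat V$ be the set of nodes whose empirical correlation with some other node exceeds $\frac12\tanh\lambda$. An isolated node has correlation zero with all others, while adjacent nodes have correlation at least $\tanh\lambda$. By Hoeffding's inequality,
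\[
 \PP[\hat V\ne V^*]\le p^2e^{-n\tanh^2(\lambda)/8}\le1/p
\]
once $n\ge C\tau^{-2}\log p$. In this case $\log p\le\log(p^2/k)$.

The decoder maximizes the likelihood over the graphs in $\Gc_{k,d}$ whose edges lie within $\hat V$. On the event $\hat V=V^*$, it agrees with the maximizer over a non-random set of candidates. This set contains $G$, and its members have their edges within a set of at most $\pbar$ nodes.

\emph{Union bounds.} There are at most $\sum_{j\le k}\binom{\pbar^2}j\le(eR)^k\le R^{2k}$ candidates. If $n\ge24K\log R/(\theta\lambda^2)$, then \eqref{eq:pair} gives $\pe(\theta k)\le1/p+R^{-k}$. At most $\pbar^{2q}$ candidates differ from $G$ in exactly $q$ edges. If $n\ge24K\log\pbar/\lambda^2$, then \eqref{eq:pair} gives $\pe(0)\le1/p+\sum_{q\ge1}\pbar^{-q}$. Both error bounds are at most $\delta$, because $p\ge\pbar\ge R_0/2$. Since $\pbar\le2k$, this proves \eqref{eq:upper}.

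\subsection{Proof of Theorem \ref{thm:general}: Lower Bound}

The first term is \eqref{eq:ens1}. For the second, there are three cases.
\begin{itemize}
\item Suppose that $\tau\dbar<d_0$. Then $\lambda\le1$, since $\lambda>1$ would give $\tau\dbar=d\ge d_0$. Thus $\kappa<d_0$, and \eqref{eq:ens1} suffices because $R\le p^2/k$.
\item Suppose that $\tau\dbar\ge d_0$ and $k/d^2>R^{1/4}$. Then \eqref{eq:ens2} applies. Since $\lambda\le\tau e^\lambda$ and $\lambda(4d-5)\ge\lambda d\ge\kappa$, it gives $n^*\ge c\tau^{-2}e^\kappa\log R$.
\item In the remaining case, \eqref{eq:ens3} applies.
\end{itemize}

\subsection{Proofs of Theorems \ref{thm:degree}--\ref{thm:exact}: Lower Bounds}

The first term in \eqref{eq:degree} is \eqref{eq:ens1}. For exact recovery we use the usual form of Fano's inequality: if $N$ graphs of the class each have divergence at most $D_0$ to one fixed distribution, then
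\begin{equation}
 n_0^*\ge\big((1-\delta)\log N-\log2\big)/D_0. \label{eq:fano0}
\end{equation}
Applied to the $\binom p2$ single-edge graphs with $D_0=\tau^2$, as in \cite{SW12}, this gives the first term in \eqref{eq:exact}.

If $\tau d<d_0$, then $\lambda\le1$ and $\lambda d<d_0$. In both theorems, the second term is then at most a constant times the first.

If $\tau d\ge d_0$, then \eqref{eq:ens2} completes the proof of Theorem~\ref{thm:degree}. For Theorem~\ref{thm:exact}, fix a graph $G$ of Ensemble 2. Its switches produce $m(L-1)/2\ge k/2$ distinct graphs $\tilde G\in\Gc_{k,d}$. By Lemmas~\ref{lem:lift} and~\ref{lem:regular}, each satisfies $D(P_{\tilde G}\|P_G)\le C\lambda\tau e^{-4\lambda(d-1)}$. Now apply \eqref{eq:fano0}.

\subsection{Proof of Theorem \ref{thm:sep}: Lower Bound}

We give Ensemble 2 a frame with few short cycles. In this subsection, asymptotic notation refers to $k\to\infty$ with $d,\gamma,\theta,\delta$ fixed.

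Let $L=2\lfloor k/(2d^2)\rfloor$. Let $r=\lfloor\epsilon d\rfloor$ if $\tau d\ge d_0$, and $r=0$ otherwise. Take two sides of $d$ fibers each, linked according to a $(d-r)$-regular bipartite graph. As the frame, place an independent uniformly random $r$-regular graph on each side. All resulting graphs are $d$-regular on the two sides and lie in $\Gc_{k,d}$. For large $k$ we have $L\ge L_0$ and $m\ge(1-\epsilon)(k-2d^2)\ge(1-2\epsilon)k$.

\emph{Separation.} Any $j\le3\gamma$ given pairs are all edges with probability $O(L^{-j})$. For the matchings this was shown above. For the frame it follows from the configuration model, which for fixed $r$ is simple with probability bounded away from zero \cite{Wor99}. There are $O(L)$ non-isolated nodes. So the expected number of connected subgraphs with at most $3\gamma$ edges and with more edges than nodes is $O(1/L)$.

A connected graph with no more edges than nodes has at most one cycle, and so has at most two paths between any two nodes. Hence three distinct paths of length at most $\gamma$ with the same endpoints would form a subgraph of the kind just counted. With probability $1-o(1)$, any two non-adjacent nodes are therefore joined by at most two such paths. Choosing an interior node on each path shows that the graph lies in $\Gc_{k,d,2,\gamma}$.

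\emph{Expansion.} If $r>0$, then $r\ge16$ by the choice of $d_0$. By Friedman's theorem, with probability $1-o(1)$ the frame on each side has gap at least $r-2\sqrt r\ge r/2$. For such a frame, the proof of Lemma~\ref{lem:regular} shows that every choice of matchings gives an $(r/8)$-expander, and hence that \eqref{eq:beta} holds with $\beta=Ce^{-4\lambda(d-1)}$. If $r=0$, then $\lambda d<d_0$ and this value of $\beta$ is valid trivially.

By averaging, for $k\ge k_0$ we can fix a frame for which this $\beta$ is valid and condition (a) of Lemma~\ref{lem:fano} holds for $\Gc_{k,d,\eta,\gamma}$. Then \eqref{eq:lift} gives
\[
 n^*(\Gc_{k,d,\eta,\gamma})\ge c\max\Big\{\frac1{\tau^2},\frac{e^{4\lambda(d-1)}}{\lambda\tau}\Big\}\log\frac k{d^2}.
\]
It remains to obtain the term $\tau^{-2}\log(p^2/k)$. Take $k_0\ge d^4$. If $k>\sqrt p$, then $k/d^2>p^{1/4}$, and the last display suffices. If $k\le\sqrt p$, we use the first variant of Ensemble 1, whose graphs are matchings and so lie in $\Gc_{k,d,\eta,\gamma}$.

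\section{Conclusion}

We have bounded the minimax sample complexity of approximate Ising model selection from both sides, for every tolerated fraction of errors below one. The exponent has order $\min\{\lambda d,\lambda^2k\}$, and it equals $4\lambda d+O(\lambda)$ when $k\gg d^2$. For degree-bounded graphs with $\lambda\le1$, the bounds are tight up to constant factors, and approximate recovery saves a factor of order $\log p/\log(p/d)$ over exact recovery.

Several questions remain. We have not determined the constant in the exponent when $k=O(d^2)$, which includes $\Gc_k$. For $\lambda>1$, the bounds in Theorems~\ref{thm:degree}--\ref{thm:exact} leave a factor of order $e^{4\lambda}/\lambda$, and degrees below $d_0$ are not covered. Finally, our decoder uses the value of $\lambda$ and performs an exhaustive search. We do not know whether an efficient algorithm attains the exponent $4\lambda d$.

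\appendices

\section{Proof of Lemma \ref{lem:fano}}\label{app:fano}

Fix an edge set $\hat E$ and let $\hat E_1=\hat E\setminus E_0$. If $|E\Delta\hat E|\le\theta k$, then $|\hat E_1|\le2k$ and $|E_1\cap\hat E_1|\ge m-\theta k\ge2\epsilon k$. By (c) and a union bound over the subsets of $\hat E_1$,
\begin{equation}
 \PP\big[|E\Delta\hat E|\le\theta k\big]\le4^k(e/L)^{2\epsilon k}\le L^{-\epsilon k}, \label{eq:ball}
\end{equation}
provided that $L_0$ is large enough.

Now let $\hat E$ be the output of a decoder with $\pe(\theta k)\le\delta$. By (a), the event $|E\Delta\hat E|\le\theta k$ has probability at least $(1-\delta)/2$ under the joint law of $(G,\hat E)$. By \eqref{eq:ball}, it has probability at most $L^{-\epsilon k}$ under the product of the marginals. The data processing inequality for the indicator of this event gives
\[
 I(G;\hat E)\ge\frac{1-\delta}2\,\epsilon k\log L-\log2\ge\frac{1-\delta}4\,\epsilon k\log L,
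\]
again for $L_0$ large enough. The samples are independent given $G$, so $I(G;\hat E)\le nI(G;X)$, and the lemma follows.

\section{Proof of Lemma \ref{lem:minority}}\label{app:minority}

Let $N$ be the number of nodes and let $\rho=e^{-\lambda\phi/4}$. The hypothesis says that $\lambda\phi\ge64\max\{\lambda,1\}$. We first prove a crude bound for all sets, and then use it to sharpen the bound for small sets.

\emph{Step 1: $\PP[W\subseteq M]\le\rho^{|W|}$ for every non-empty set $W$.} If $W\subseteq M$, then in the random-cluster coupling the open clusters meeting $W$ lie in $M$, and so contain at most $N/2$ nodes in total. The latter event is decreasing in the set of open edges. It therefore suffices to bound its probability under independent percolation with parameter $y=\tanh\lambda$.

We use a standard exploration, as in \cite{KS13}. Start from the set $W$. Repeatedly test an untested edge that leaves the current set, and add its other endpoint if the edge is open. The outcomes form an initial segment of an i.i.d.\ Bernoulli$(y)$ sequence. Suppose that the process stops at a set of size $t\le N/2$. Then all of its boundary edges, of which there are at least $\phi t$, have been tested, and at most $t$ tests have succeeded. For any $z\in(0,1]$, this has probability at most
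\[
 \PP\big[\mathrm{Bin}(\lceil\phi t\rceil,y)\le t\big]\le z^{-t}(1-y+yz)^{\phi t}.
\]
Take $z=(1-y)/2$. Since $1-y=e^{-\lambda}/\cosh\lambda\in[e^{-2\lambda},e^{-\lambda}]$, we have $z^{-1}\le2e^{2\lambda}$ and
\[
 1-y+yz=(1-y)(1+y/2)\le\sqrt{1-y}\le e^{-\lambda/2}.
\]
The probability is thus at most $(2e^{2\lambda-\lambda\phi/2})^t\le(\rho/2)^t$. Summing over $t\ge|W|$ completes Step 1.

\emph{Step 2.} For $v\notin S$, let $n_v\le2$ be the number of neighbors of $v$ in $S$, so that $\sum_{v\notin S}n_v=|\partial S|$. For $T\supseteq S$,
\[
 |\partial T|=|\partial(T\setminus S)|+|\partial S|-2\sum_{v\in T\setminus S}n_v.
\]
A configuration with minority set $T$ has probability proportional to $e^{-2\lambda|\partial T|}$. There are two such configurations if $|T|<N/2$, one if $|T|=N/2$, and none otherwise. Hence
\[
 \PP[M=T]\le e^{-2\lambda|\partial S|}\exp\Big(4\lambda\sum_{v\in T\setminus S}n_v\Big)\PP[M=T\setminus S].
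\]
Sum over $T\supseteq S$, expand the product below, and apply Step 1 to each term:
\begin{align*}
 \PP[S\subseteq M]
 &\le e^{-2\lambda|\partial S|}\,\EE\prod_{v\notin S}\big(1+(e^{4\lambda n_v}-1)\mathbf 1\{v\in M\}\big)\\
 &\le e^{-2\lambda|\partial S|}\prod_{v\notin S}\big(1+(e^{4\lambda n_v}-1)\rho\big)
 \le\exp\big(-2\lambda|\partial S|+4\lambda e^{8\lambda}\rho\,|\partial S|\big).
\end{align*}
The last step uses $e^{4\lambda n_v}-1\le4\lambda n_ve^{8\lambda}$. Finally, $\phi\ge64$ implies $e^{8\lambda}\rho\le e^{-\lambda\phi/8}$, which gives \eqref{eq:minority}.

\section{Proof of Lemma \ref{lem:var}}\label{app:var}

We construct functions that are biorthogonal to the products $X_iX_j$, bound their Gram matrix, and apply the Cauchy--Schwarz inequality. Expectations are under $P_J$.

Let $H(x)=\sum_{i<j}J_{ij}x_ix_j$. For $S\subseteq V$, let $H_S$ be the sum of the terms of $H$ that involve a node of $S$. Put $Z_S=\sum_{x\in\{-1,1\}^p}e^{H-H_S}$, $Z=Z_\emptyset$, and $w_S=Z_S/Z$. We abbreviate $H_{\{i,j\}}$ to $H_{ij}$, and similarly for the other symbols. For $i\notin S$,
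\begin{equation}
 e^{-\omega}w_S\le w_{S\cup\{i\}}\le w_S. \label{eq:w}
\end{equation}
The upper bound follows by summing over $x_i$ and using $\cosh\ge1$. For the lower bound, note that $w_{S\cup\{i\}}/w_S$ is the mean of $\exp(-\sum_{v\notin S}J_{iv}X_iX_v)$ in the model whose couplings at $S$ have been removed. By Jensen's and Griffiths' inequalities, this mean is at least $e^{-\omega}$. In particular, $w_{ij}\ge e^{-2\omega}$.

Define $\varphi_{ij}(x)=x_ix_je^{-H_{ij}(x)}/w_{ij}$. For any function $f$,
\[
 \EE[\varphi_{ij}f]=\frac1{Z_{ij}}\sum_xx_ix_jf(x)e^{H-H_{ij}},
\]
and $H-H_{ij}$ depends on neither $x_i$ nor $x_j$. It follows that, for $u\ne v$,
\begin{equation}
 \EE[\varphi_{ij}]=0,\qquad \EE[\varphi_{ij}X_uX_v]=\mathbf 1\big\{\{i,j\}=\{u,v\}\big\}. \label{eq:dual}
\end{equation}

We now bound the Gram matrix. Write $s_{ij}=\sinh J_{ij}\le J_{ij}e^\lambda$ and $c_{ij}=\cosh J_{ij}\le e^\lambda$, so that $e^{-J_{ij}x_ix_j}=c_{ij}-s_{ij}x_ix_j$.

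\emph{Equal pairs.} Reversing both $x_i$ and $x_j$ turns $H-2H_{ij}$ into $H-2J_{ij}x_ix_j$. Therefore
\[
 w_{ij}^2\,\EE[\varphi_{ij}^2]=\EE[e^{-2J_{ij}X_iX_j}]\le\cosh(2J_{ij})-\sinh(2J_{ij})\tanh J_{ij}=1,
\]
and hence
\begin{equation}
 \EE[\varphi_{ij}^2]\le e^{4\omega}. \label{eq:g1}
\end{equation}

\emph{Pairs with one common node.} Let $i,u,v$ be distinct, and put $H'=\sum_{l\notin\{u,v\}}J_{il}x_ix_l$. Then
\[
 H-H_{iu}-H_{iv}=(H-H_{iuv}-H')-J_{iu}x_ix_u-J_{iv}x_ix_v-J_{uv}x_ux_v.
\]
The expression in parentheses does not involve $x_u$ or $x_v$, and reversing $x_i$ turns it into $H-H_{uv}$. The average over $(x_u,x_v)$ of $x_ux_v$ times the exponential of the other three terms is $s_{iu}s_{iv}c_{uv}-s_{uv}c_{iu}c_{iv}$, for either value of $x_i$. Thus
\[
 \EE[\varphi_{iu}\varphi_{iv}]=\frac{w_{uv}}{w_{iu}w_{iv}}\,(s_{iu}s_{iv}c_{uv}-s_{uv}c_{iu}c_{iv}).
\]
By \eqref{eq:w}, we have $w_{uv}\le e^\omega w_{iuv}\le e^\omega w_{iu}$, and so
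\begin{equation}
 \big|\EE[\varphi_{iu}\varphi_{iv}]\big|\le e^{3\omega+3\lambda}(J_{iu}J_{iv}+J_{uv}). \label{eq:g2}
\end{equation}

\emph{Disjoint pairs.} Let $i,j,u,v$ be distinct. Then $H_{ij}+H_{uv}$ equals $H_{ijuv}$ plus the four terms joining $\{i,j\}$ to $\{u,v\}$. When we multiply by $x_ix_jx_ux_v$ and average over these four spins, only the two perfect matchings among those terms survive. Hence
\begin{equation}
 0\le\EE[\varphi_{ij}\varphi_{uv}]=\frac{w_{ijuv}}{w_{ij}w_{uv}}\,(s_{iu}s_{jv}c_{iv}c_{ju}+s_{iv}s_{ju}c_{iu}c_{jv})
 \le e^{2\omega+4\lambda}(J_{iu}J_{jv}+J_{iv}J_{ju}). \label{eq:g3}
\end{equation}

Let $\Phi=\sum_{i<j}B_{ij}\varphi_{ij}$ and $Q=\sum_{i<j}B_{ij}^2$. Let $\bar B$ be the symmetric matrix with zero diagonal and entries $|B_{ij}|$, whose squared Frobenius norm is $2Q$. Every row of $J$ has Euclidean norm at most $\sigma$, so
\begin{gather*}
 \sum_{i,u,v}\bar B_{iu}\bar B_{iv}(J_{iu}J_{iv}+J_{uv})\le2(\sigma^2+\sigma)Q,\\
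 \sum_{i<j}\sum_{u<v}\bar B_{ij}\bar B_{uv}(J_{iu}J_{jv}+J_{iv}J_{ju})=\tfrac12\,\mathrm{tr}(\bar BJ\bar BJ)\le\sigma^2Q.
\end{gather*}
Combining these with \eqref{eq:g1}--\eqref{eq:g3} gives
\[
 \EE[\Phi^2]\le\big(e^{4\omega}+2(\sigma^2+\sigma)e^{3\omega+3\lambda}+\sigma^2e^{2\omega+4\lambda}\big)Q
 \le\big(e^{4\omega}+3(1+\sigma)^2e^{3\omega+4\lambda}\big)Q.
\]
Finally, let $Y=\sum_{i<j}B_{ij}X_iX_j$. By \eqref{eq:dual}, $Q=\EE[\Phi\,(Y-\EE Y)]$. Hence $Q^2\le\EE[\Phi^2]\,\Var[Y]$, which proves \eqref{eq:var}.

\end{document}
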